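\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Leg}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{Integral formulas for the Poisson kernel and Green function of hyperbolic balls in all dimensions
\footnotetext{2020 MS Classification: Primary 60J65; Secondary 31C12, 33C05.
{\it Key words and phrases}: hyperbolic Brownian motion, Poisson kernel, Green function, zeros of hypergeometric functions.}}
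\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a ball in the real hyperbolic space $\D^n$, $n\geq3$. Byczkowski and Ma\l{}ecki derived an integral formula for the Poisson kernel of $D$ from two conjectures on a hypergeometric function, which they verified for $n=4$ and $n=6$. We prove both conjectures for every $n$. We give an explicit zero-free half-plane and find the behaviour of the largest one for small and for large balls. The formula thus holds with no hypotheses, and its weight is a finite or geometrically convergent sum of residues. We also obtain an integral formula for the Green function in every dimension. Formulas for both kernels are given for the operator $\Delta_B-\lambda$ as well, whenever $-\lambda$ lies below the Dirichlet spectrum of $D$.
\end{abstract}

\section{Introduction}

The Poisson kernel and the Green function of a domain describe where Brownian motion leaves the domain and where it spends its time until then. For a Euclidean ball both are elementary. For a ball in the real hyperbolic space $\D^n$, $n\geq 3$, they are known as Gegenbauer series (see \cite{Sy}, \cite{BM}, \cite{CO}, and \cite{BMZ} for the $\lambda$-kernels). These series oscillate, and their convergence deteriorates near the singularity of the kernel.

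For the region bounded by a horocycle, Byczkowski, Graczyk and St\'os \cite{BGS} overcame the analogous difficulty by an integral representation, from which they read off the asymptotics of the Poisson kernel. Sharp estimates followed in \cite{BMR}. For balls, sharp estimates of the Green function were obtained in \cite{RSZ} by comparison with Euclidean Brownian motion.

A counterpart of the representation of \cite{BGS} for balls was proposed by Byczkowski and Ma\l{}ecki \cite[Theorem 5.1]{BM}. It is conditional. Let $\rho=\frac{n-2}2$ and regard
\[
F_k(z)=F\left(k,-\rho;k+\tfrac n2;z\right),\qquad 0<z<1,
\]
as a function of the complex variable $k$. Conjecture 5.1 of \cite{BM} is the expansion
\begin{equation}\label{conj1}
F_k(z)=(1-z)^\rho+\frac{\frac n2\,\rho}{k+\frac n2}\,z(1-z)^{\rho-1}+O(k^{-2}),\qquad |k|\to\infty .
\end{equation}
Conjecture 5.2 says that $F_k(z)\neq0$ for $\Re k\geq-\frac n2-\eps$, with some $\eps=\eps(z,n)>0$. In \cite{BM} the first conjecture is checked for even $n$ and the second for $n=4,6$. Integral formulas for the Green function are given there in these two dimensions only. As far as we know, the other dimensions have remained open.

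Our purpose is to settle all of them. We prove \eqref{conj1} away from the poles of $F_k$, in particular in every right half-plane. (For odd $n$ there are infinitely many poles, so they must be avoided.) We prove the second conjecture in the quantitative form
\begin{equation}\label{main}
F_k(z)\neq0\qquad\text{for}\qquad \Re k\geq-\frac n2-\min\left\{\frac12,\ \frac{n(n-2)}{6}\,z\right\}.
\end{equation}
The constant $\frac16$ is the best one valid for all $n$, and in no dimension can $\eps$ be chosen independent of $z$. Consequently the formula of \cite{BM} holds for every ball in every dimension. We compute its weight in terms of the zeros of $F_k$, and we find a formula of the same kind for the Green function.

The zeros in question are those of a Legendre function with respect to its order. For integer degree and argument in $(-1,1)$ such zeros are real, and they were described by van Diejen \cite{vD}. Our argument exceeds $1$, and non-real zeros do occur. They are Regge poles in the sense of \cite{BBD}, where an inverse problem for such poles on warped balls is studied. Self-adjointness gives direct information only for $\Re k\geq-\rho$. To get past this line we shift the order by two, using a classical recurrence, and determine the sign of the imaginary part of the resulting expression.

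Section 2 contains the notation, a partial fraction expansion of $F_k$ and the proof of \eqref{conj1}. Section 3 deals with the zeros. There Theorem \ref{zerofree} yields \eqref{main}, and Theorem \ref{sharp} gives the maximal number of non-real zeros and the asymptotics of the best $\eps$ as $z\to0$ and $z\to1$.

The Poisson kernel is treated in Section 4 (Theorems \ref{poisson1} and \ref{poisson2}) and the Green function in Section 5 (Theorem \ref{green}). We work throughout with $\Delta_B-\lambda$, so that $\lambda=0$ is the setting of \cite{BM}. Section 6 is devoted to examples. In particular, the weight in $\D^3$ turns out to be completely monotone.

\section{Preliminaries}

Let $n\geq3$ and let $\D^n$ be the unit ball of $\R^n$ with the metric $(1-|x|^2)^{-2}|dx|^2$. The volume element is $dV_n=(1-|x|^2)^{-n}dx$ and the Laplace--Beltrami operator is
\[
\Delta_B=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)\sum_{i=1}^nx_i\frac{\partial}{\partial x_i}.
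\]
Fix $0<r<1$. Put $D=\{|x|<r\}$ and $S_r=\partial D$. We write $\sigma_r$ for the Euclidean surface measure on $S_r$, and $\omega=\sigma_1(S_1)=2\pi^{n/2}/\Gamma(\frac n2)$. Let $\lambda_1$ be the lowest Dirichlet eigenvalue of $-\Delta_B$ in $D$; recall that $\lambda_1>(n-1)^2$. We always assume that
\[
\lambda>-\lambda_1 .
\]
Let $P^\lambda_r(x,y)$ be the kernel, with respect to $\sigma_r$, which solves the Dirichlet problem for $\Delta_B-\lambda$ in $D$. Let $G_D^\lambda(x,y)$ be the kernel of the Dirichlet resolvent $(\lambda-\Delta_B)^{-1}$ with respect to $dV_n$. For $\lambda=0$ these are the Poisson kernel and the Green function of the hyperbolic Brownian motion.

Define $\kappa$ and $\nu$ by
\[
\kappa=\nu(\nu+1)=\rho(\rho+1)+\lambda/4 .
\]
We take $\nu\geq-\frac12$ when $\kappa\geq-\frac14$; otherwise $\nu$ is either of the two complex roots. Our basic function is
\begin{equation}\label{defJ}
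J(\mu,z)=F\Bigl(-\nu,\nu+1;\mu+1;\frac z{z-1}\Bigr)=(1-z)^{-\nu}F(\mu-\nu,-\nu;\mu+1;z).
\end{equation}
It is meromorphic in $\mu$, with at most simple poles at $-1,-2,\ldots$ and no others. If $\lambda=0$, then
\[
\nu=\rho,\qquad \kappa=\tfrac14n(n-2)\geq\tfrac34,\qquad F_k(z)=(1-z)^\rho J(k+\rho,z).
\]
Standard facts on hypergeometric functions and on the Legendre functions $\Leg_\nu^{\mu}$ are taken from \cite[Chapters 2 and 3]{E}. The function
\[
u_\mu(t)=e^{-\mu t}J(\mu,e^{-2t})=\Gamma(1+\mu)\,\Leg_\nu^{-\mu}(\coth t),\qquad t>0,
\]
satisfies Legendre's equation in the form
\begin{equation}\label{ode}
u''=(\mu^2+V)u,\qquad V(t)=\frac{\kappa}{\sinh^2t}=4\kappa\sum_{l=1}^\infty l\,e^{-2lt}.
\end{equation}
Writing $J(\mu,z)=\sum_j c_jz^j$, we get $c_0=1$ and $j(j+\mu)c_j=\kappa\sum_{l=1}^jl\,c_{j-l}$. So $J$ is real for real $\mu$, and
\begin{equation}\label{pos}
J(\mu,z)>0,\quad \partial_zJ(\mu,z)>0\qquad\text{if }\kappa>0,\ \mu>-1,\ 0\leq z<1 .
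\end{equation}

Equation \eqref{ode} comes from separation of variables. We have
\[
\Delta_B\bigl((1-|x|^2)^\rho g\bigr)=(1-|x|^2)^{\rho+2}\Delta g-n(n-2)(1-|x|^2)^\rho g .
\]
Let $Y$ be a spherical harmonic of degree $k$, and let $\mu=k+\rho$ and $|x|=e^{-t}$. It follows that
\begin{equation}\label{sep}
(\Delta_B-\lambda)\Bigl[(2\sinh t)^\rho u(t)Y\bigl(\tfrac x{|x|}\bigr)\Bigr]
=(2\sinh t)^{\rho+2}\bigl(u''-(\mu^2+V)u\bigr)Y\bigl(\tfrac x{|x|}\bigr).
\end{equation}
For $u=u_\mu$ the function in square brackets equals
\begin{equation}\label{regular}
(1-|x|^2)^\rho J(k+\rho,|x|^2)\,|x|^kY(x/|x|),
\end{equation}
which is a smooth solution of $\Delta_Bf=\lambda f$ on the whole of $\D^n$.

Let $\theta$ be the angle between $x$ and $y$, and put $Z_k=\frac{k+\rho}\rho C_k^{(\rho)}(\cos\theta)$, where $C_k^{(\rho)}$ is the Gegenbauer polynomial. Then $Z_k/\omega$ is the reproducing kernel for spherical harmonics of degree $k$. Moreover, $|Z_k|\leq C(k+1)^{n-2}$ and $\sum_kZ_kh^k=(1-h^2)(1-2h\cos\theta+h^2)^{-n/2}$ for $0\leq h<1$. With
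\begin{equation}\label{defq}
q(v)=r^2e^v+\frac{|x|^2|y|^2}{r^2}\,e^{-v}-|x|^2-|y|^2
\end{equation}
the last identity becomes
\begin{equation}\label{gen}
\sum_{k=0}^\infty Z_k\,\frac{(|x||y|)^k}{(r^2e^v)^{k+\rho}}=\frac{q'(v)}{(|x-y|^2+q(v))^{n/2}},\qquad r^2e^v>|x||y| .
\end{equation}

We now expand $J$ in partial fractions. For $j\geq1$ put
\[
\gamma_j=-\frac{(-\nu)_j(\nu+1)_j}{(j-1)!\,j!},\qquad \beta_j(z)=\gamma_j\,z^jJ(j,z).
\]
Note that $\gamma_1=\kappa$ and that $\gamma_j\to\pi^{-1}\sin\pi\nu$.

\begin{lem}\label{pf}
Let $\Omega=\{\mu\in\C:|\mu+j|\geq\frac14\text{ for all integers }j\geq1\}$. Then $J(\mu,z)\to1$ as $\mu\to\infty$ in $\Omega$, uniformly for $z$ in compact subsets of the unit disc. Moreover,
\begin{equation}\label{pfe}
J(\mu,z)=1+\sum_{j=1}^\infty\frac{\beta_j(z)}{\mu+j}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{defJ},
\[
(1-z)^\nu J(\mu,z)=\sum_{j=0}^\infty\frac{(-\nu)_j}{j!}\,z^j\prod_{l=1}^j\Bigl(1-\frac{\nu+1}{\mu+l}\Bigr).
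\]
For each integer $m\geq0$, at most two integers $l$ satisfy $m\leq|\Re\mu+l|<m+1$. Hence $\sum_{l=1}^j|\mu+l|^{-1}\leq10+2\log j$ on $\Omega$, and the products are bounded there by $Cj^{2|\nu+1|}$. Each product tends to $1$, so dominated convergence proves the first claim. In particular $\beta_j(z)=O(|z|^j)$.

Let $s=z/(z-1)$. The value of $F(-\nu,\nu+1;c;s)/\Gamma(c)$ at $c=1-j$ is
\[
\frac{(-\nu)_j(\nu+1)_j}{j!}\,s^jF(j-\nu,j+\nu+1;j+1;s)=\frac{(-\nu)_j(\nu+1)_j}{j!}\,(-z)^jJ(j,z),
\]
by Euler's transformation. The residue of $\Gamma$ at $1-j$ is $(-1)^{j-1}/(j-1)!$, so the residue of $J$ at $\mu=-j$ is $\beta_j(z)$. Cauchy's formula for $J-1$ on the circles $|\mu|=N+\frac12$, with integer $N\to\infty$, gives \eqref{pfe}.
\end{proof}

\begin{prop}\label{asym}
Let $0\leq z<1$ and $\delta>0$. As $\mu\to\infty$ at distance at least $\delta$ from the negative integers,
\[
J(\mu,z)=1+\frac{\kappa}{\mu+1}\,\frac z{1-z}+O(|\mu|^{-2}).
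\]
For $\lambda=0$ this is \eqref{conj1}.
\end{prop}

\begin{proof}
Insert $\frac1{\mu+j}=\frac1{\mu+1}-\frac{j-1}{(\mu+1)(\mu+j)}$ in \eqref{pfe} and use $|\mu+1|\leq(1+j/\delta)|\mu+j|$. We obtain $J=1+(\mu+1)^{-1}\sum_j\beta_j(z)+O(|\mu|^{-2})$. For $z<\frac12$ the first hypergeometric series in \eqref{defJ} converges, and letting $\mu\to+\infty$ in it shows that $\sum_j\beta_j(z)=\kappa z/(1-z)$. Both sides are analytic in the unit disc, so this equality holds for all $z$.
\end{proof}

Zeros are always counted with multiplicity.

\begin{lem}\label{far}
Fix $0<z<1$. For large integers $N$ the function $J(\cdot,z)$ has as many zeros as poles in $|\mu|<N+\frac12$. If $\nu\in\Z$, it is rational. If $\nu\notin\Z$ and $j$ is large, it has exactly one zero $\mu_j$ with $j-\frac12\leq|\mu_j|\leq j+\frac12$. This zero is real, and as $j\to\infty$,
\[
\mu_j+j\sim-\beta_j(z)\sim-\frac{\sin\pi\nu}\pi\,z^j,\qquad
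\partial_\mu J(\mu_j,z)\sim-\frac1{\beta_j(z)},\qquad
\sup_{0\leq a\leq z}|J(\mu_j,a)|=O(1).
\]
\end{lem}

\begin{proof}
We have $|J-1|<1$ for large $\mu\in\Omega$, so the first claim follows from the argument principle. If $\nu\in\Z$, the sum \eqref{pfe} is finite. Otherwise $\beta_j(z)\neq0$ for large $j$, and the annulus contains one pole and hence one zero. The zero is real by symmetry. By the argument principle again, it lies in the disc $|\mu+j|<\frac14$.

The function $J_j(\mu,a)=J(\mu,a)-\beta_j(a)/(\mu+j)$ is holomorphic in that disc. By Lemma \ref{pf} and the maximum principle it tends to $1$ there as $j\to\infty$, uniformly in $a\in[0,z]$. Thus $\mu_j+j=-\beta_j(z)/J_j(\mu_j,z)\sim-\beta_j(z)$. The other two relations follow, since $\partial_\mu J_j(\mu_j,z)$ is bounded by Cauchy's estimate and $\beta_j(a)/\beta_j(z)$ is bounded.
\end{proof}

\begin{lem}\label{right}
For $0<z<1$ the function $J(\cdot,z)$ has no non-real zeros with $\Re\mu\geq0$. Moreover, $J(\mu,r^2)\neq0$ for $\Re\mu\geq\rho$.
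\end{lem}

\begin{proof}
By \eqref{ode}, $(\Im u_\mu'\overline{u_\mu})'=\Im(\mu^2)|u_\mu|^2$. Therefore $\Im u_\mu'(t)\overline{u_\mu(t)}$ equals $-\Im(\mu^2)\int_t^\infty|u_\mu|^2$ when $\Re\mu>0$, and $-\Im\mu$ when $\Re\mu=0$. This proves the first claim.

Let $t_0=-\log r$. We have $u_\rho>0$ on $[t_0,\infty)$. Otherwise \eqref{regular} with $k=0$ would make $-\lambda$ a Dirichlet eigenvalue of a ball contained in $D$, whereas $-\lambda<\lambda_1$. Suppose that $\mu>\rho$ and $u_\mu(t_0)=0$. Let $t_1$ be the largest zero of $u_\mu$. Then
\[
-u_\mu'(t_1)u_\rho(t_1)=(\mu^2-\rho^2)\int_{t_1}^\infty u_\mu u_\rho\,dt ,
\]
and the two sides have opposite signs, a contradiction.
\end{proof}

Below, $\sum\Res$ denotes the sum of the residues at all poles, unless indicated otherwise.

\begin{lem}\label{inv}
Let $E$ be meromorphic in $\C$, with all poles in $\Re\mu<c$, and let $E$ tend to $0$ uniformly on the circles $|\mu|=N+\frac12$. Suppose that, with finitely many exceptions, its poles are simple, lie at the points $\mu_j$ of Lemma \ref{far} for $z=r^2$, and have residues $O(r^{2j})$. Then the series $f(v)=\sum\Res e^{\mu v}E(\mu)$ converges and can be differentiated termwise for $v\geq0$. The functions $f$ and $f'$ are $O(e^{c'v})$ for some $c'<c$, and
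\[
E(\mu)=\int_0^\infty e^{-\mu v}f(v)\,dv,\qquad\Re\mu\geq c .
\]
\end{lem}

\begin{proof}
By Cauchy's formula, $E$ is the sum of its principal parts. A term $(\mu-\zeta)^{-l-1}$ is the Laplace transform of $v^le^{\zeta v}/l!$, which is the residue of $e^{\mu v}(\mu-\zeta)^{-l-1}$. Since $\mu_j\sim-j$ and $\sum_j jr^{2j}<\infty$, we may sum, differentiate and integrate term by term.
\end{proof}

\section{Zeros of the hypergeometric function}

In this section $\kappa>0$ and $z=e^{-2t}\in(0,1)$. By \eqref{pos} and Lemma \ref{right}, the function
\[
M(\mu)=-\frac{u_\mu'(t)}{u_\mu(t)}=\mu+2z\,\frac{\partial_zJ(\mu,z)}{J(\mu,z)}
\]
is holomorphic in a neighbourhood of the half-plane $\Re\mu\geq0$. The next lemma rests on the monotonicity of $|u_\mu|^2$ for imaginary $\mu$. This is analogous to the monotonicity of the sum of squares of the two Bessel functions; see Hartman \cite{H} for general results of this type.

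\begin{lem}\label{sign}
If $\Re\mu>0$ and $\Im\mu>0$, then $\Im\bigl(M(\mu)/\mu\bigr)<0$. Consequently $M(\mu)/\mu$ is non-increasing on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $\tau>0$ and
\[
\phi(t)=|u_{i\tau}(t)|^2=J(i\tau,e^{-2t})J(-i\tau,e^{-2t})=\sum_{j=0}^\infty\phi_je^{-2jt},\qquad\phi_0=1 .
\]
This is a sum of squares of two real solutions of $u''=(V-\tau^2)u$, so $\phi'''=4(V-\tau^2)\phi'+2V'\phi$. Comparing coefficients gives
\[
j(j^2+\tau^2)\phi_j=2\kappa\sum_{l=1}^jl(2j-l)\phi_{j-l}.
\]
Hence all $\phi_j$ are positive, and $\Re M(i\tau)=-\phi'/(2\phi)>0$.

Consider the harmonic function $\Im(M(\mu)/\mu)$ in the first quadrant. At $\mu=i\tau$ it equals $-\Re M(i\tau)/\tau<0$. It vanishes on the positive real axis. It tends to $0$ at infinity, because $J\to1$ and $\partial_zJ\to0$ by Lemma \ref{pf}. Near the origin $M(\mu)/\mu=M(0)/\mu+M'(0)+O(\mu)$, where $M'(0)$ is real and $M(0)>0$ by \eqref{pos}. So the upper limit at the origin is at most $0$. The strong maximum principle proves the first claim. The second follows from the Cauchy--Riemann equations on the real axis.
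\end{proof}

\begin{lem}\label{shift}
For $\Re\mu>0$, $\mu\neq1$, we have
\begin{equation}\label{ladder}
\frac{u_{\mu-2}(t)}{u_\mu(t)}=\cosh2t+\sinh2t\;\frac{M(\mu)}\mu-\frac\kappa{\mu(1-\mu)} .
\end{equation}
\end{lem}

\begin{proof}
Let $U=\mu\cosh t\;u_\mu-\sinh t\;u_\mu'$. From \eqref{ode} we get
\[
U'=(\mu-1)(\cosh t\;u_\mu'-\mu\sinh t\;u_\mu)-\frac{\kappa\,u_\mu}{\sinh t},\qquad U''=\bigl((\mu-1)^2+V\bigr)U .
\]
Also $U\sim\mu e^{-(\mu-1)t}$ as $t\to\infty$. For $\mu>1$ the decaying solution is unique up to a factor, so $U=\mu u_{\mu-1}$. By analytic continuation this is an identity in $\mu$; it is the classical recurrence in the order for Legendre functions. Applying it once more, we find
\begin{align*}
\mu(\mu-1)u_{\mu-2}&=(\mu-1)\cosh t\;U-\sinh t\;U'\\
&=(\mu-1)(\mu\cosh2t\;u_\mu-\sinh2t\;u_\mu')+\kappa u_\mu ,
\end{align*}
which is \eqref{ladder}.
\end{proof}

\begin{thm}[Zero-free half-plane]\label{zerofree}
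Let $\kappa>0$ and $0<z<1$. Then $J(\cdot,z)$ vanishes at no more than one point of the half-plane $\Re\mu\geq-\frac32$. Such a point is real and equals $-1-\eps$ with $\eps>0$. If $\kappa\geq\frac34$, then $\eps>\frac23\kappa z$. In particular, \eqref{main} holds for every $n\geq3$.
\end{thm}

\begin{proof}
Write the points of the half-plane as $\mu-2$, with $\Re\mu\geq\frac12$. Suppose that $\Im\mu>0$. Then $\Im(\mu(1-\mu))=(1-2\Re\mu)\Im\mu\leq0$, so $-\kappa/(\mu(1-\mu))$ has non-positive imaginary part. By Lemma \ref{sign} the right-hand side of \eqref{ladder} has negative imaginary part, and so $u_{\mu-2}(t)\neq0$. Complex conjugation disposes of $\Im\mu<0$.

There are no real zeros in $(-1,\infty)$, by \eqref{pos}. The point $-1$ is a pole, since $\beta_1(z)>0$. It remains to consider $\mu\in[\frac12,1)$. On this interval the right-hand side of \eqref{ladder} is strictly decreasing by Lemma \ref{sign}, so it vanishes at most once.

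Suppose that it vanishes at $\mu=1-\eps$, and that $\kappa\geq\frac34$. Put $C=\frac23\kappa$. Then $C^2+C\geq\kappa$ and $(1+\mu)C\geq\kappa$. Let $\xi=\coth t$ and $\tilde u(t)=e^{-\mu t}(1-e^{-2t})^{-C}$. For all $t>0$ we have $-\tilde u'/\tilde u=\mu+C(\xi-1)$ and
\[
\frac{\tilde u''}{\tilde u}-\mu^2-V=(\xi-1)\Bigl[(C^2+C-\kappa)(\xi-1)+2\bigl((1+\mu)C-\kappa\bigr)\Bigr]\geq0 .
\]
Thus $\tilde u'u_\mu-\tilde uu_\mu'$ is non-decreasing. It tends to $0$ at infinity, so it is non-positive. This means that $M(\mu)\leq\mu+C(\xi-1)$. Since $(\xi-1)\sinh2t=1+z$, the vanishing of \eqref{ladder} gives
\[
\frac\kappa\eps=\mu\cosh2t+M(\mu)\sinh2t\leq\frac\mu z+C(1+z)<\frac{1-\eps}z+\frac43\kappa .
\]
Hence $\eps(1-\eps)>\kappa z(1-\frac43\eps)\geq\frac23\kappa z(1-\eps)$, where we used $\eps\leq\frac12$. So $\eps>\frac23\kappa z$. Taking $\lambda=0$ we obtain \eqref{main}.
\end{proof}

For $\lambda=0$ we now examine the best constant in Conjecture 5.2 of \cite{BM}, namely
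\[
\eps^*(z,n)=-\frac n2-\max\{\Re k:F_k(z)=0\}.
\]
We use the following classical facts on the Macdonald function $K_{(n-1)/2}$ (see \cite[\S15.7]{Wa}, and also \cite{Gr} for even $n$). It has exactly $2\lfloor\frac{n-1}4\rfloor$ zeros in $\C\setminus(-\infty,0]$, all with negative real part. For even $n$ the function $\zeta^\rho\sqrt{2\zeta/\pi}\,e^\zeta K_{(n-1)/2}(\zeta)$ is a monic polynomial of degree $\rho$, with all zeros in $\Re\zeta<0$. Let $-d_n$ be the largest real part of these zeros.

\begin{thm}\label{sharp}
Let $n\geq3$ and $0<z<1$.
\begin{enumerate}
\item[(a)] The function $k\mapsto F_k(z)$ has exactly $\rho$ zeros if $n$ is even, and infinitely many if $n$ is odd. At most $2\lfloor\frac{n-1}4\rfloor$ of them are non-real, with equality for $z$ close to $1$.
\item[(b)] As $z\to0$, $\eps^*(z,n)=\frac14n(n-2)z+O(z^2)$.
\item[(c)] As $z\to1$, $\eps^*(z,n)\to\rho$ if $n$ is odd, and $(1-z)\,\eps^*(z,n)\to2d_n$ if $n$ is even.
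\end{enumerate}
\end{thm}

\begin{proof}
Here $\nu=\rho$, and $\beta_j(z)$ has the sign of $\gamma_j$ by \eqref{pos}. For even $n$ the rational function \eqref{pfe} has $\rho$ poles and hence $\rho$ zeros. At most $2\lfloor\rho/2\rfloor=2\lfloor\frac{n-1}4\rfloor$ of them are non-real.

For odd $n$ no $\beta_j(z)$ vanishes, and those with $j\geq\frac{n-1}2$ have a common sign. For these $j$ the function $J$ changes sign in $(-j-1,-j)$. By Lemma \ref{far} the disc $|\mu|<N+\frac12$ contains $N$ zeros when $N$ is large, and we have just found $N-\frac{n-1}2$ real ones. Non-real zeros come in pairs, so the bound in (a) follows.

Near $(\mu,z)=(-1,0)$ we have $(\mu+1)J(\mu,z)=\mu+1+\kappa z+O(z^2)$ by \eqref{pfe}. The implicit function theorem gives a zero at $-1-\kappa z+O(z^2)$. By Theorem \ref{zerofree} it is the rightmost one, which proves (b).

We turn to $z\to1$, that is, $t\to0$. For $\Re\mu>\rho$, Euler's integral reads
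\[
J(\mu,z)=\frac{(1-z)^{-\rho}\,\Gamma(\mu+1)}{\Gamma(\mu-\rho)\Gamma(\rho+1)}\int_0^\infty e^{-(\mu-\rho)v}(1-e^{-v})^\rho(1-e^{-v-2t})^\rho\,dv .
\]
Turning the path to the ray $\arg v=\alpha$, where $|\alpha|<\frac\pi2$, extends the formula to $\Re((\mu-\rho)e^{i\alpha})>0$. Put $\mu=\zeta/t$ and $v=ts$. Since $|1-e^{-v}|\leq|v|$ for $\Re v\geq0$, dominated convergence and Stirling's formula give
\begin{equation}\label{macd}
J(\zeta/t,e^{-2t})\longrightarrow\frac{\zeta^{\rho+1}}{\Gamma(\rho+1)}\int_0^{\infty e^{i\alpha}}e^{-\zeta s}s^\rho\Bigl(1+\frac s2\Bigr)^\rho ds=\sqrt{\frac{2\zeta}\pi}\,e^\zeta K_{\frac{n-1}2}(\zeta).
\end{equation}
Varying $\alpha$, we see that the convergence is locally uniform in $\C\setminus(-\infty,0]$. Hurwitz's theorem now yields the equality in (a). It also shows that the real parts of all non-real zeros tend to $-\infty$.

For even $n$, the function $t^\rho(1+\zeta/t)_\rho\,J(\zeta/t,e^{-2t})$ is a monic polynomial in $\zeta$ of degree $\rho$. By \eqref{macd} it converges to the polynomial which defines $d_n$. Thus $t\eps^*\to d_n$, and $1-z\sim2t$.

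For odd $n$, the entire function $F(\mu-\rho,-\rho;\mu+1;z)/\Gamma(\mu+1)$ has the same zeros as $J$. The coefficient of $z^j$ in it is $O(j^{-2\rho-2})$, locally uniformly in $\mu$. So by Gauss's formula it converges locally uniformly, as $z\to1$, to
\[
\frac{\Gamma(2\rho+1)}{\Gamma(\rho+1)\Gamma(\mu+\rho+1)} .
\]
All real zeros of $J$ lie to the left of $-1$. By Hurwitz's theorem the largest of them tends to $-\rho-1$, and (c) follows.
\end{proof}

\section{Poisson kernel of the ball}

For $|x|<r$ put
\begin{equation}\label{defm}
Q(\mu)=\frac{J(\mu,|x|^2)}{J(\mu,r^2)},\qquad m(v)=\sum\Res\,e^{\mu v}Q(\mu),\quad v\geq0 .
\end{equation}
By Lemma \ref{pf}, $Q\to1$ on the circles $|\mu|=N+\frac12$. By Lemma \ref{right}, its poles lie in $\Re\mu<\rho$. If $\nu\in\Z$, then $Q$ is rational. If $\nu\notin\Z$, then for large $j$ the singularity at $-j$ is removable, because $\beta_j(r^2)\neq0$, and Lemma \ref{far} gives
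\begin{equation}\label{resQ}
\Res_{\mu_j}Q=\frac{J(\mu_j,|x|^2)}{\partial_\mu J(\mu_j,r^2)}=O(r^{2j})\qquad\text{uniformly in }x\in D .
\end{equation}
So the sum in \eqref{defm} is finite or converges geometrically, at a rate that does not deteriorate as $x$ approaches $S_r$. Lemma \ref{inv} applies to $Q-1$ and yields
\begin{equation}\label{lapQ}
Q(\mu)=1+\int_0^\infty e^{-\mu v}m(v)\,dv,\qquad\Re\mu\geq\rho .
\end{equation}
In this section $|y|=r$, so that $q(v)=r^2(e^v-1)+|x|^2(e^{-v}-1)$.

\begin{thm}\label{poisson1}
Let $n\geq3$ and $\lambda>-\lambda_1$. For $|x|<r$, $|y|=r$ we have
\begin{equation}\label{P1}
P^\lambda_r(x,y)=\frac1{\omega r}\left(\frac{1-|x|^2}{1-r^2}\right)^\rho
\left[\frac{r^2-|x|^2}{|x-y|^n}+\int_0^\infty\frac{m(v)\,q'(v)\,dv}{(|x-y|^2+q(v))^{n/2}}\right].
\end{equation}
\end{thm}

\begin{proof}
The kernel reproduces the functions \eqref{regular}. This determines its expansion in spherical harmonics, which is the series of \cite{BM} and \cite{BMZ}:
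\[
P^\lambda_r(x,y)=\frac1{\omega r}\left(\frac{1-|x|^2}{1-r^2}\right)^\rho\sum_{k=0}^\infty Z_k\,\frac{(|x||y|)^k}{r^{2(k+\rho)}}\,Q(k+\rho).
\]
The series converges uniformly on $S_r$. Insert \eqref{lapQ} and use \eqref{gen}. Fubini's theorem applies because $\sum_k|Z_k|(|x|/r)^k<\infty$ and $e^{-\rho v}m(v)$ is integrable.
\end{proof}

The next theorem uses the results of Section 3. For $\lambda=0$ it is Theorem 5.1 of \cite{BM}, with both hypotheses removed and the weight identified. The use of a moment identity to bring all terms under one integral follows \cite{BGS} and \cite{BM}.

\begin{thm}[Poisson kernel formula]\label{poisson2}
Let $n\geq3$ and $\lambda>-n(n-2)$. For $|x|<r$, $|y|=r$ we have
\begin{equation}\label{P2}
P^\lambda_r(x,y)=\frac{\Gamma(\frac n2)}{2\pi^{n/2}\,r(1-r^2)^{n-2}}\;\frac{r^2-|x|^2}{|x-y|^n}\int_0^\infty\frac{w(v)\,L(x,y,v)}{|xe^{-v}-y|^{n-2}}\,dv ,
\end{equation}
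where the integral converges absolutely and
\begin{align*}
L(x,y,v)&=\bigl(\rho\,q(v)-|x-y|^2\bigr)\bigl(|x-y|^2+q(v)\bigr)^\rho+|x-y|^n,\\
w(v)&=\frac{(1-|x|^2)^\rho(1-r^2)^\rho}{\rho\,(r^2-|x|^2)}\,e^{-\rho v}m'(v).
\end{align*}
For $\lambda=0$,
\begin{equation}\label{w}
w(v)=\frac{(1-r^2)^{n-2}}{r^2-|x|^2}\sum_{k:\,F_k(r^2)=0}\Res\left[e^{kv}\,\frac{k+\rho}\rho\,\frac{F_k(|x|^2)}{F_k(r^2)}\right].
\end{equation}
\end{thm}

\begin{proof}
We have $\kappa>0$. By \eqref{pos} and \eqref{pfe}, every pole of $J(\cdot,|x|^2)$ is also a pole of $J(\cdot,r^2)$. Hence all poles of $Q$ are zeros of $J(\cdot,r^2)$. Termwise differentiation of \eqref{defm} then gives \eqref{w}.

By Theorem \ref{zerofree} these poles lie in $\Re\mu<-1$. So Lemma \ref{inv} applies with $c=-1$. The functions $m$ and $m'$ are $O(e^{c'v})$ with $c'<-1$, and \eqref{lapQ} holds at $\mu=\pm1$. Comparing residues at $-1$ we find
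\[
Q(-1)=\frac{\beta_1(|x|^2)}{\beta_1(r^2)}=\frac{|x|^2}{r^2}\,Q(1).
\]
Since $q'(v)=r^2e^v-|x|^2e^{-v}$, it follows that
\begin{equation}\label{moment}
\int_0^\infty m(v)q'(v)\,dv=r^2(Q(-1)-1)-|x|^2(Q(1)-1)=-(r^2-|x|^2).
\end{equation}
Write $\delta=|x-y|$ and
\[
\Lambda(v)=\frac{q(v)}{\delta^n}+\frac{(\delta^2+q(v))^{-\rho}-\delta^{-2\rho}}\rho=\frac{L(x,y,v)}{\rho\,\delta^n(\delta^2+q(v))^\rho}.
\]
By \eqref{moment}, the bracket in \eqref{P1} equals $-\int_0^\infty m\Lambda'\,dv$. We have $\Lambda(0)=0$ and $\Lambda(v)=O(e^v)$, so it also equals the absolutely convergent integral $\int_0^\infty m'\Lambda\,dv$. Finally $\delta^2+q(v)=e^v|xe^{-v}-y|^2$, and \eqref{P2} follows.
\end{proof}

\begin{rem*}
By \eqref{lapQ}, the Laplace transform of $m'$ is $\mu Q(\mu)-\mu-m(0)$. Proposition \ref{asym} gives $m(0)=-\kappa(r^2-|x|^2)/((1-r^2)(1-|x|^2))$. So for $\lambda=0$ the function \eqref{w} is exactly the inverse Laplace transform $w_{|x|^2,r^2}$ of \cite{BM}. Formula \eqref{P2} fails at the endpoint $\lambda=-n(n-2)$, where $w=0$.
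\end{rem*}

\section{Green function of the ball}

Let $x,y\in D$ be distinct. By symmetry we may assume that $|x|\leq|y|$. Put
\[
a=|x|^2,\qquad b=|y|^2,\qquad p=(1-a)(1-b),\qquad\ell=\log(r^2/b),\qquad t_0=-\log r .
\]
The function \eqref{defq} increases on $[-\ell,\infty)$, with $q(-\ell)=0$ and $q(0)=(r^2-a)(r^2-b)/r^2<p$.

Let $\psi_\mu$ be the solution of \eqref{ode} with $\psi_\mu(t_0)=0$ and $\psi_\mu'(t_0)=1$. It is an entire function of $\mu$. The Wronskian of $u_\mu$ and $u_{-\mu}$ is $2\mu$, so $2\mu\psi_\mu=u_\mu(t_0)u_{-\mu}-u_{-\mu}(t_0)u_\mu$. Therefore
\[
\Psi(\mu)=\frac{e^{\mu\ell}J(\mu,r^2)J(-\mu,b)-J(-\mu,r^2)J(\mu,b)}{\mu}=2e^{\mu\ell/2}\,\psi_\mu(-\log|y|)
\]
is entire. With $Q$ as in \eqref{defm}, we define
\[
W(v)=\sum\Res\,e^{\mu v}Q(\mu)\Psi(\mu),\qquad v\geq0 .
\]
This sum is finite if $\nu\in\Z$. Otherwise the numbers $\Psi(\mu_j)=-J(-\mu_j,r^2)J(\mu_j,b)/\mu_j$ are bounded, by Lemmas \ref{pf} and \ref{far}. So by \eqref{resQ} the residues of $Q\Psi$ at $\mu_j$ are $O(r^{2j})$.

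\begin{thm}[Green function formula]\label{green}
Let $n\geq3$ and $\lambda>-\lambda_1$. Then
\begin{equation}\label{G}
G^\lambda_D(x,y)=\frac{p^\rho}{2\omega}\left[\int_0^{q(0)}\frac{F(-\nu,\nu+1;1;s/p)}{(|x-y|^2+s)^{n/2}}\,ds+\int_0^\infty\frac{W(v)\,q'(v)\,dv}{(|x-y|^2+q(v))^{n/2}}\right].
\end{equation}
If $\lambda>-n(n-2)$, in particular if $\lambda=0$, then
\begin{equation}\label{W}
W(v)=-\sum_{\mu:\,J(\mu,r^2)=0}\Res\left[e^{\mu v}\,\frac{J(\mu,|x|^2)\,J(\mu,|y|^2)\,J(-\mu,r^2)}{\mu\,J(\mu,r^2)}\right].
\end{equation}
\end{thm}

\begin{proof}
Assume first that $0<|x|<|y|$. Write $|x|=e^{-t}$, $|y|=e^{-t'}$ and $\mu=k+\rho$. The Dirichlet Green function of $-d^2/dt^2+\mu^2+V$ on $(t_0,\infty)$ is, for $t\geq t'$,
\[
g_\mu(t,t')=\frac{u_\mu(t)\psi_\mu(t')}{u_\mu(t_0)}=\frac12\left(\frac{|x||y|}{r^2}\right)^\mu Q(\mu)\Psi(\mu).
\]
Applied to a smooth function with compact support, it produces a multiple of $u_\mu$ for large $t$. By \eqref{regular} this corresponds to a function which is smooth at the origin. Since $dV_n=(2\sinh t')^{-n}dt'\,d\sigma_1$, formula \eqref{sep} shows that the component of $G_D^\lambda$ of degree $k$ is $(4\sinh t\sinh t')^\rho g_\mu(t,t')Z_k/\omega$. Thus
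\begin{equation}\label{Gseries}
G_D^\lambda(x,y)=\frac{p^\rho}{2\omega}\sum_{k=0}^\infty Z_k\,\frac{(|x||y|)^k}{r^{2(k+\rho)}}\,(Q\Psi)(k+\rho),
\end{equation}
in agreement with \cite{BM} and \cite{BMZ}. Uniform convergence in $\theta$ will be clear from \eqref{lapG} below.

We have to write $Q\Psi$ as a Laplace transform. Split it as $Q\Psi=e^{\mu\ell}A-B$, where
\[
A(\mu)=\frac{J(\mu,a)J(-\mu,b)}\mu,\qquad B(\mu)=\frac{Q(\mu)J(\mu,b)J(-\mu,r^2)}\mu .
\]
For $\nu\notin\Z$ both parts have infinitely many positive poles, so they cannot be inverted separately. By Lemma \ref{pf}, $A$ and $B$ tend to $0$ on the circles $|\mu|=N+\frac12$. The poles of $A$ are simple and lie at integers. Hence $A(\mu)=\sum_{j\in\Z}\alpha_j/(\mu-j)$, where $\alpha_0=J(0,a)J(0,b)$ and, for $j\geq1$,
\[
\alpha_j=-\frac{\gamma_j}j\,J(j,a)J(j,b)\,b^j,\qquad\alpha_{-j}=-\frac{\gamma_j}j\,J(j,a)J(j,b)\,a^j .
\]

We sum these coefficients by the addition theorem for Legendre functions (\cite[\S3.11]{E}, \cite[\S15.71]{WW}). It states that for $\xi,\xi'>1$ and real $\varphi$,
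\begin{multline*}
\Leg_\nu\Bigl(\xi\xi'-\sqrt{(\xi^2-1)(\xi'^2-1)}\,\cos\varphi\Bigr)\\
=\Leg_\nu(\xi)\Leg_\nu(\xi')+2\sum_{j=1}^\infty(-\nu)_j(\nu+1)_j\,\Leg_\nu^{-j}(\xi)\Leg_\nu^{-j}(\xi')\cos j\varphi .
\end{multline*}
Take $\xi=\frac{1+a}{1-a}$ and $\xi'=\frac{1+b}{1-b}$, so that $\Leg_\nu^{-j}(\xi)=a^{j/2}J(j,a)/j!$, and similarly for $\xi'$. With $\zeta=\sqrt{ab}\,e^{i\varphi}$ the theorem reads
\[
\sum_{j\in\Z}\alpha_j\Bigl(\frac\zeta b\Bigr)^j=F\Bigl(-\nu,\nu+1;1;\frac{\zeta+ab/\zeta-a-b}p\Bigr).
\]
The left-hand side converges absolutely for $ab<|\zeta|<1$. For real $\zeta\in(ab,1)$ the argument of $F$ is less than $1$. So the identity extends analytically to this interval. Taking $\zeta=r^2e^v$, we get
\[
R(v):=\sum_{j\in\Z}\alpha_je^{j(v+\ell)}=F\bigl(-\nu,\nu+1;1;q(v)/p\bigr),\qquad-\ell\leq v\leq0 .
\]

Termwise integration now gives
\[
E(\mu):=Q(\mu)\Psi(\mu)-\int_{-\ell}^0e^{-\mu v}R(v)\,dv=\sum_{j\in\Z}\frac{\alpha_je^{j\ell}}{\mu-j}-B(\mu).
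\]
The first expression shows that $E$ has the same principal parts as $Q\Psi$. The second shows that $E\to0$ on the circles $|\mu|=N+\frac12$, because $\sum_j|\alpha_j|e^{j\ell}<\infty$. By Lemma \ref{inv},
\begin{equation}\label{lapG}
Q(\mu)\Psi(\mu)=\int_{-\ell}^0e^{-\mu v}R(v)\,dv+\int_0^\infty e^{-\mu v}W(v)\,dv,\qquad\Re\mu\geq\rho .
\end{equation}
Insert this in \eqref{Gseries}. For $v\geq-\ell$ we have $|x||y|/(r^2e^v)\leq|x|/|y|<1$, so we may sum under the integrals by \eqref{gen}. The substitution $s=q(v)$ in the first integral yields \eqref{G}.

The cases $x=0$ and $|x|=|y|$ follow by continuity in $x$, with $y$ fixed. Indeed, the poles of $Q\Psi$ lie in a discrete set independent of $a$, the principal parts are continuous in $a\in[0,b]$, and \eqref{resQ} is uniform. Hence $W(v)$ is continuous in $a$, and $|W(v)|\leq Ce^{c'v}$ with $c'<\rho$ and $C$ independent of $a$. The factor multiplying $W$ in \eqref{G} is $O(e^{-\rho v})$, so dominated convergence applies.

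Finally, let $\kappa>0$. As in the proof of Theorem \ref{poisson2}, the poles of $Q\Psi$ are zeros of $J(\cdot,r^2)$. Such zeros lie in $\Re\mu<-1$ and are not poles of $J(\cdot,a)$. So $A$ is holomorphic at them, and only $-B$ contributes to the residues. This is \eqref{W}.
\end{proof}

\section{Examples}

In this section $\lambda=0$. We begin with $\D^3$, where all the zeros can be located and the integrand in \eqref{P2} is positive.

\begin{cor}\label{three}
Let $n=3$. The zeros of $k\mapsto F_k(r^2)$ are real and simple. There is one zero $k_j$ in each interval $(-j-1,-j-\frac12)$, $j\geq1$, and there are no others. With $\delta=|x-y|$ and $\eta(v)=|xe^{-v/2}-ye^{v/2}|$ we have
\[
P^0_r(x,y)=\frac{r^2-|x|^2}{8\pi r(1-r^2)\,\delta^3}\int_0^\infty\frac{(\eta(v)-\delta)^2(\eta(v)+2\delta)}{|xe^{-v}-y|}\,w(v)\,dv,
\]
where
\[
w(v)=\frac{1-r^2}{r^2-|x|^2}\sum_{j=1}^\infty\frac{(2k_j+1)F_{k_j}(|x|^2)}{\partial_kF_k(r^2)|_{k=k_j}}\;e^{k_jv}.
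\]
All coefficients of this series are positive, so $w$ is completely monotone.
\end{cor}

\begin{proof}
For $\nu=\frac12$ all $\beta_j(r^2)$ are positive. By \eqref{pfe}, $\partial_\mu J(\mu,r^2)<0$ for real $\mu$ other than the poles, and $J(\mu,r^2)\to-\infty$ as $\mu\uparrow-j$. Euler's transformation gives
\[
J(-j-\tfrac12,z)=(1-z)^{3/2}F(\tfrac32,1-j;\tfrac12-j;z)>0,
\]
since the last factor is a polynomial with positive coefficients. So there is a zero $\mu_j=k_j+\frac12$ in $(-j-\frac12,-j)$. The count in Lemma \ref{far} leaves room for no other zeros.

Since $\mu_j^2+V>0$, the function $u_{\mu_j}$ vanishes at most once. It does so at $t_0$, and therefore $J(\mu_j,|x|^2)>0$ for $|x|<r$. Together with $2k_j+1<0$ and $\partial_\mu J<0$, this gives the sign of the coefficients. Finally $\eta^2=\delta^2+q$, so $L=\frac12(\eta-\delta)^2(\eta+2\delta)$, and Theorem \ref{poisson2} applies.
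\end{proof}

\begin{rem*}
By \eqref{main} and Corollary \ref{three}, $\frac z2<\eps^*(z,3)<\frac12$ for all $0<z<1$. Letting $z\to1$ shows that the constant $\frac16$ in \eqref{main} cannot be increased.
\end{rem*}

For even $n$ the sums \eqref{w} and \eqref{W} run over the roots of the polynomial $(\mu+1)_\rho\,J(\mu,r^2)$ of degree $\rho$, where $\mu=k+\rho$. With $\xi=\frac{1+r^2}{1-r^2}$, these polynomials for $n=4,6,8$ are
\[
\mu+\xi,\qquad\mu^2+3\xi\mu+3\xi^2-1,\qquad\mu^3+6\xi\mu^2+(15\xi^2-4)\mu+15\xi^3-9\xi .
\]
The first integral in \eqref{G} is then elementary, because its numerator is the Legendre polynomial $\Leg_\rho(1-2s/p)$.

For instance, $n=4$ gives $w(v)=2\xi e^{-(1+\xi)v}$ and $W(v)=-2q(0)p^{-1}e^{-\xi v}$. Put $\delta=|x-y|$ and $\delta_*^2=\delta^2+q(0)$. Integrating by parts in \eqref{G}, we obtain
\[
4\pi^2G^0_D(x,y)=p\left(\frac1{\delta^2}-\frac1{\delta_*^2}\right)-4\log\frac{\delta_*}\delta+2\xi\,q(0)\int_0^\infty\frac{e^{-\xi v}\,dv}{\delta^2+q(v)} .
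\]
This recovers the formulas for $\D^4$ in \cite[Corollaries 5.2 and 5.3]{BM}.

\end{document}
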